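\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{knownthm}{Theorem}
\renewcommand{\theknownthm}{\Alph{knownthm}}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}

\title{A Short Proof of Radial Symmetry and Nondegeneracy\\
for Liouville Systems with Small Singular Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng, Li and Zhang recently proved that finite-mass solutions of
singular Liouville systems are radial and nondegenerate modulo dilation
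when the masses are close to a compact part of the regular mass surface
and the exponent vector is small, nonzero, and either nonnegative or
subject to an integral sign condition. We give a short proof under the
same hypotheses. The solutions are normalized by their Lipschitz
constant, so that they cannot concentrate and a limit is provided by the
Arzel\`a--Ascoli theorem. A single pointwise identity then locates the
singular point and removes the translations from the kernel.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

This paper concerns entire solutions of the singular Liouville system
\begin{equation}\label{eq:system}
 -\Delta u_i=\sum_{j\in I}a_{ij}f_j\quad\text{in }\R^2,
 \qquad f_i=|x|^{\beta_i}\e^{u_i},\qquad i\in I=\{1,\ldots,N\},
\end{equation}
whose masses
\begin{equation}\label{eq:mass}
 \sigma_i(u)=\frac1{2\pi}\int_{\R^2}f_i\dd x,\qquad i\in I,
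\end{equation}
are finite. Throughout, $N\ge2$, every $\beta_i$ exceeds $-2$, and
\begin{equation*}\tag{H1}\label{eq:H1}
 A=(a_{ij})\text{ is an invertible, irreducible, symmetric matrix with }
 a_{ij}\ge0.
\end{equation*}
The word \emph{solution} always refers to a distributional solution with
finite masses that is continuous on $\R^2$ and $C^2$ away from the
origin. The system is called \emph{regular} when $\beta=0$.

In the scalar case, the solutions were classified by Chen and Li
\cite{CL1991} without a weight and by Prajapat and Tarantello
\cite{PT2001} with one. Chipot, Shafrir and Wolansky \cite{CSW1997}
showed that all components of a solution of the regular system are
radial about one point. Lin and Zhang showed that the masses determine
such a solution up to translation and dilation \cite{LZ2010}, and they
computed its bounded kernel \cite{LZ2013}. In \cite{LZ2014} they
classified the radial solutions of \eqref{eq:system} and used moving
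planes to obtain symmetry for nonpositive exponents.

Positive exponents give the weights the wrong monotonicity for moving
planes. Li, Li, Wei and Yang \cite{LLWY2026} treated small positive
exponents for the scalar $Q$-curvature equation by compactness and
linearization. Cheng, Li and Zhang \cite{CLZ2026} then proved the two
theorems below for \eqref{eq:system}. Our purpose is to give a simpler
proof of their theorems.

For $J\subseteq I$, put
\[
 \Lambda_J^\beta(\sigma)=2\sum_{i\in J}(2+\beta_i)\sigma_i
 -\sum_{i,j\in J}a_{ij}\sigma_i\sigma_j,
\]
and let
\[
 \Gamma_\beta=\bigl\{\sigma\in(0,\infty)^N:\ \Lambda_I^\beta(\sigma)=0,\
 \Lambda_J^\beta(\sigma)>0\text{ whenever }
 \varnothing\ne J\subsetneq I\bigr\}.
\]
The system and the masses are invariant under rotations and under the
dilations
\[
 u_i^\lambda(x)=u_i(\lambda x)+(2+\beta_i)\log\lambda,\qquad\lambda>0.
\]
We write $\mathcal N(u)$ for the space of $\phi\in L^\infty(\R^2,\R^N)$
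such that
\begin{equation}\label{eq:linearized}
 -\Delta\phi_i=\sum_ja_{ij}f_j\phi_j\quad\text{in }\mathcal D'(\R^2),
 \qquad i\in I.
\end{equation}
The derivative of $u^\lambda$ at $\lambda=1$ is denoted by $Z$, so that
$Z_i=x\cdot\nabla u_i+2+\beta_i$.

The first result concerns nonnegative exponents.

\begin{theorem}[{\cite[Theorem~1.1]{CLZ2026}}]\label{thm:nonnegative}
Let $A$ satisfy \eqref{eq:H1}. For each nonempty compact set
$K\subset\Gamma_0$ there are $\varepsilon,\delta_0>0$ with the following
property. If $\beta\in[0,\varepsilon)^N\setminus\{0\}$ and $u$ is a
solution with $\dist(\sigma(u),K)<\delta_0$, then
\begin{equation}\label{eq:conclusion}
 u\text{ is radial about }0,\qquad\sigma(u)\in\Gamma_\beta,\qquad
 \mathcal N(u)=\Span\{Z\}.
\end{equation}
\end{theorem}

Exponents of both signs are allowed under a condition on the regular
solutions. For $\eta\in\Gamma_0$, let $U^\eta$ be a radial solution of
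the regular system with mass vector $\eta$ (see
Theorem~\ref{thm:classification}), and put
$E_i^\eta(r)=\int_{B_r}\e^{U_i^\eta}\dd x$. For a set
$\mathcal B\subset\{b\in\R^N:\sum_i|b_i|=1\}$, the condition is that, for
some $\kappa>0$,
\begin{equation*}\tag{NC}\label{eq:NC}
 \Bigl|\sum_ib_iE_i^\eta(r)\Bigr|\ge\kappa\sum_i|b_i|E_i^\eta(r)
 \qquad(\eta\in K,\ b\in\mathcal B,\ r>0).
\end{equation*}
The choice of $U^\eta$ does not matter, because a dilation only rescales
$r$.

\begin{theorem}[{\cite[Theorem~1.2]{CLZ2026}}]\label{thm:signed}
Let $A$ satisfy \eqref{eq:H1}, and suppose that \eqref{eq:NC} holds for
nonempty compact sets $K\subset\Gamma_0$ and $\mathcal B$. Then there
are $\varepsilon,\delta_0>0$ such that \eqref{eq:conclusion} holds
whenever $\beta=\tau b$ with $0<\tau<\varepsilon$ and $b\in\mathcal B$,
and $u$ is a solution with $\dist(\sigma(u),K)<\delta_0$.
\end{theorem}

We keep the general plan of \cite{CLZ2026}: pass to a regular limit,
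exclude the translations from the kernel by an integral identity, and
apply the result to the angular derivative. Most of the work in
\cite{CLZ2026} lies in the passage to the limit. The dilation is fixed
there by placing half of the mass in the unit disk, which leaves open the
possibility of concentration. This is excluded by a Brezis--Merle
estimate \cite{BM1991}, a decomposition of the limiting measures, a local
Pohozaev identity at each atom, and a convergence lemma for singular
moments. A Kelvin transform and a second Brezis--Merle argument then
control the solutions at infinity.

The present proof needs none of these steps. We fix the dilation by
\[
 \max_i\|\nabla u_i\|_{L^\infty(\R^2)}=1
\]
and center the solution where this maximum is attained, leaving the
singular point free to move, even to infinity. The Arzel\`a--Ascoli
theorem gives a limit, and the normalization makes it nontrivial. Once
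the limit is known to carry all the mass, the Lipschitz bound also gives
uniform decay directly from the logarithmic potential. No condition on
the direction of $\beta$ is used up to this point.

The singular point is located afterwards. We read the integral identity
of \cite{CLZ2026} for the linearized system as the pointwise statement
\[
 \nabla(\beta\cdot A^{-1}\phi)(0)=0\qquad(\phi\in\mathcal N(u)),
\]
which is stable under local $C^1$ convergence. The case $\phi=Z$ says
that the singular point is a critical point of $\beta\cdot A^{-1}u$, so
no separate nonlinear identity is required. By \eqref{eq:NC}, the
function $b\cdot A^{-1}U^\eta$ has a nonzero logarithmic term at infinity
and a single critical point, which is nondegenerate. These facts force
the singular point to the center and exclude the translations.

Rescaling at a maximum of the gradient is a classical device, used for
instance by Brody \cite{Brody1978} and by Sacks and Uhlenbeck
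\cite{SU1981}. Deducing decay from a splitting of the logarithmic
potential is also standard; see \cite{CL1993,BCLT2004}. Apart from linear
elliptic theory, we rely only on the published
Theorems~\ref{thm:classification}--\ref{thm:kernel} below, all of which
are also used in \cite{CLZ2026}. No result of \cite{CLZ2026} is assumed.

Section~\ref{sec:preliminary} states these theorems and proves an
estimate for logarithmic potentials. Section~\ref{sec:identities}
contains the integral identities, and Section~\ref{sec:compactness} the
compactness theorem. Theorems~\ref{thm:nonnegative}
and~\ref{thm:signed} are proved in Section~\ref{sec:rigidity}.

\section{Preliminary results}\label{sec:preliminary}

\subsection{Classification, asymptotics and the regular kernel}

\begin{knownthm}\label{thm:classification}
The mass vectors of the radial solutions of \eqref{eq:system} form
exactly the set $\Gamma_\beta$, and a radial solution is determined by
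its mass vector up to dilation. If $\beta=0$, every solution is a
translate of a radial solution.
\end{knownthm}

\noindent
The first sentence is \cite[Theorem~1.1]{LZ2014}, and the second is
proved in \cite{CSW1997}; see also \cite{LZ2010}.

\begin{knownthm}\label{thm:asymptotics}
If $u$ is any solution and $m=A\sigma(u)$, then $m_i>2+\beta_i$ and
$u_i(x)=-m_i\log|x|+O(1)$ as $|x|\to\infty$, for every $i\in I$.
\end{knownthm}

\noindent
This is contained in \cite[Lemma~2.1]{LZ2014}. No uniformity in $u$ is
asserted.

\begin{knownthm}\label{thm:kernel}
If $U$ is a radial solution of the regular system and
$\psi\in\mathcal N(U)$, then there are $c\in\R$ and $\zeta\in\R^2$ with
$\psi_i=c\,(x\cdot\nabla U_i+2)+\zeta\cdot\nabla U_i$ for every $i\in I$.
\end{knownthm}

\noindent
This is \cite[Theorem~2.1(2)]{LZ2013}.

\subsection{Logarithmic potentials}

Write
\[
 \mathcal K(x)=\frac x{|x|^2},\qquad
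 Tg(x)=\frac1{2\pi}\int_{\R^2}\mathcal K(x-y)g(y)\dd y,\qquad
 \|g\|_\alpha=\bigl\|(1+|x|)^{4/3+\alpha}g\bigr\|_{L^3(\R^2)},
\]
where $0<\alpha<1$. H\"older's inequality on $B_L(x)$ gives, for every
$L>0$,
\begin{equation}\label{eq:holder}
 \int_{\R^2}\frac{|g(y)|}{|x-y|}\dd y
 \le CL^{1/3}\|g\|_{L^3(B_L(x))}+L^{-1}\|g\|_{L^1(\R^2)}.
\end{equation}

\begin{lemma}\label{lem:potential}
Suppose that $-\Delta v=g$ in $\R^2$, where $|v|\le C\log(2+|x|)$ and
$\|g\|_\alpha<\infty$. Put $\mu=\frac1{2\pi}\int_{\R^2}g$. Then
$v\in C^1(\R^2)$,
\begin{equation}\label{eq:representation}
 v(x)=\mathrm{const}-\frac1{2\pi}\int_{\R^2}\log|x-y|\,g(y)\dd y,
 \qquad\nabla v=-Tg,
\end{equation}
and
\begin{equation}\label{eq:far-field}
 |\nabla v(x)+\mu\mathcal K(x)|\le C_\alpha\|g\|_\alpha|x|^{-1-\alpha}
 \qquad(x\ne0).
\end{equation}
If $v$ is bounded, then $\mu=0$.
\end{lemma}

\begin{proof}
We have $g\in L^3$, and $\log(2+|y|)g\in L^1$ by H\"older's inequality.
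Hence $P=-\frac1{2\pi}\log|\cdot|*g$ is of class $C^1$, with
$\nabla P=-Tg$ and $-\Delta P=g$. Since
$|\mathcal K(x-y)-\mathcal K(x)|=|y|/(|x||x-y|)$, another application of
H\"older's inequality gives
\[
 |\nabla P(x)+\mu\mathcal K(x)|
 \le\frac{\|g\|_\alpha}{|x|}
 \left(\int_{\R^2}\frac{\dd y}{|y|^{(1+3\alpha)/2}|x-y|^{3/2}}\right)^{2/3}
 =C_\alpha\|g\|_\alpha|x|^{-1-\alpha}.
\]
The integral converges because $0<\alpha<1$, and its dependence on $|x|$
follows by scaling. Integrating along rays, we get $P=-\mu\log|x|+O(1)$
at infinity. Thus the harmonic function $v-P$ grows at most
logarithmically and is constant. All the assertions follow.
\end{proof}

From now on we assume that $|\beta_i|\le1/3$ for all $i$. For a solution
$u$, Theorem~\ref{thm:asymptotics} then gives $\|f_i\|_\alpha<\infty$ for
small $\alpha$. Lemma~\ref{lem:potential} therefore applies to any linear
combination of the components of $u$, or of those of
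$\phi\in\mathcal N(u)$. In particular, $\nabla u$ and $\nabla\phi$ are
continuous on $\R^2$ and are $O(|x|^{-1})$ at infinity. As $u\in C^1$,
the weak form of \eqref{eq:system} may be differentiated along the
dilations and the rotations of $u$. The two derivatives are bounded, so
\begin{equation}\label{eq:generators}
 Z\in\mathcal N(u),\qquad
 \partial_\theta u=x_1\partial_2u-x_2\partial_1u\in\mathcal N(u).
\end{equation}

\section{Two integral identities}\label{sec:identities}

Let $g$ and $h$ take values in $\R^N$, and let $X$ be a bounded vector
field. Since $A$ is symmetric and $\mathcal K$ is odd, exchanging $(i,x)$
and $(j,y)$ in the second term on the left gives
\begin{equation}\label{eq:symmetrization}
 \sum_{i,j}a_{ij}\int X\cdot(g_i\,Th_j+h_i\,Tg_j)\dd x
 =\frac1{2\pi}\sum_{i,j}a_{ij}\iint
 \bigl(X(x)-X(y)\bigr)\cdot\mathcal K(x-y)\,g_i(x)h_j(y)\dd x\dd y.
\end{equation}
By \eqref{eq:holder}, the double integrals involved converge absolutely
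if $g,h\in L^1\cap L^3$, and also if $g,h\in L^1\cap L^3_{\rm loc}$ and
$X$ has compact support.

Constant fields $X$ give the following pointwise form of
\cite[Lemma~5.2 and Proposition~3.3]{CLZ2026}. A scalar version of the
second identity, in integral form, appears in \cite{LLWY2026}.

\begin{lemma}\label{lem:critical}
For every solution $u$ and every $\phi\in\mathcal N(u)$,
\[
 \nabla(\beta\cdot A^{-1}\phi)(0)=0,\qquad
 \nabla(\beta\cdot A^{-1}u)(0)=0.
\]
\end{lemma}

\begin{proof}
Put $h_i=f_i\phi_i$. Since $|x|^{\beta_i}\in W^{1,1}_{\rm loc}$ and
$u,\phi\in C^1$,
\[
 \nabla h_i=\beta_i\mathcal Kh_i+h_i\nabla u_i+f_i\nabla\phi_i
 =\beta_i\mathcal Kh_i-\sum_ja_{ij}(h_i\,Tf_j+f_i\,Th_j).
\]
Every term is integrable by \eqref{eq:holder}. Hence
$h_i\in W^{1,1}(\R^2)$ and $\int\nabla h_i=0$. Summing over $i$ and using
\eqref{eq:symmetrization} with constant $X$, we obtain
$\int(\beta\cdot h)\mathcal K\dd x=0$, that is, $T(\beta\cdot h)(0)=0$.
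As $-\Delta(\beta\cdot A^{-1}\phi)=\beta\cdot h$, the first identity
follows from \eqref{eq:representation}. The second is the case $\phi=Z$,
because $Z_i(x)-Z_i(0)=x\cdot\nabla u_i(0)+o(|x|)$.
\end{proof}

The field $X=x$ gives the Pohozaev identity of \cite{CK1995,CSW1997}. As
in \cite[Lemma~2.2 and Proposition~4.9]{CLZ2026}, we combine it with the
inequalities defining $\Gamma_0$ to show that a limit retains all of the
mass or none of it.

\begin{lemma}\label{lem:mass}
Let $\eta\in\Gamma_0$. Suppose that the functions $g_i\in C^1(\R^2)$ are
nonnegative and satisfy
\[
 \nabla g_i=-g_i\sum_ja_{ij}Tg_j,\qquad
 \xi_i:=\frac1{2\pi}\int_{\R^2}g_i\dd x\le\eta_i\qquad(i\in I).
\]
Then $\xi=0$ or $\xi=\eta$.
\end{lemma}

\begin{proof}
Let $X_R(x)=x\chi(x/R)$, where $\chi\in C_c^\infty(\R^2)$ equals $1$ near
$0$. Integration by parts and \eqref{eq:symmetrization} with $h=g$ give
\[
 2\sum_i\int g_i\operatorname{div}X_R\dd x
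 =\frac1{2\pi}\sum_{i,j}a_{ij}\iint
 \bigl(X_R(x)-X_R(y)\bigr)\cdot\mathcal K(x-y)\,g_i(x)g_j(y)\dd x\dd y.
\]
The Lipschitz constant of $X_R$ is independent of $R$. Dominated
convergence as $R\to\infty$ therefore yields
$4\sum_i\xi_i=\sum_{i,j}a_{ij}\xi_i\xi_j$, that is, $\Lambda_I^0(\xi)=0$.

At the vertices of the box $\prod_i[0,\eta_i]$, the function
$\Lambda_I^0$ takes the values $\Lambda_J^0(\eta)$, $J\subseteq I$. It is
thus zero at $0$ and $\eta$ and positive at all other vertices. It is
also concave in each variable separately, since $a_{ii}\ge0$. Hence
$\Lambda_I^0(\xi)$ is at least an average, with positive weights, of its
values at the vertices of the smallest face containing $\xi$. Each of
these vertices must then be $0$ or $\eta$. As $N\ge2$, no edge joins $0$
to $\eta$, so the face is $\{0\}$ or $\{\eta\}$.
\end{proof}

\section{Compactness for small exponents}\label{sec:compactness}

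The next theorem places no restriction on the signs of the exponents. It
does not assert that the points $p_n$ are bounded.

\begin{theorem}\label{thm:compactness}
Let $u_n$ be solutions with exponents $\beta_n\to0$ and mass vectors
$\sigma_n\to\eta\in\Gamma_0$. After dilating each $u_n$ and passing to a
subsequence, one can find points $p_n\in\R^2$, a number $\alpha\in(0,1)$
and a dilation $U$ of $U^\eta$ such that, with
$g_{i,n}=f_{i,n}(p_n+\cdot)$ and for every $i\in I$,
\begin{gather}
 \nabla u_{i,n}(p_n+\cdot)\to\nabla U_i\ \text{ in }C^0_{\rm loc}(\R^2),
 \qquad g_{i,n}\to\e^{U_i}\ \text{ in }L^3_{\rm loc}(\R^2),
 \label{eq:convergence}\\
 \sup_n\|g_{i,n}\|_\alpha<\infty.\label{eq:uniform}
\end{gather}
\end{theorem}

\begin{proof}
\emph{Step 1. The Lipschitz normalization.}
The function $\max_i|\nabla u_{i,n}|$ is continuous, tends to zero at
infinity and is not identically zero. A dilation multiplies its maximum
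by $\lambda$, so we may assume that the maximum equals $1$. Let it be
attained at $p_n$, and write
\[
 w_{i,n}(x)=u_{i,n}(p_n+x)-u_{i,n}(p_n),\qquad
 \omega_n(x)=\frac{|p_n+x|}{1+|p_n|},\qquad
 g_{i,n}=c_{i,n}\,\omega_n^{\beta_{i,n}}\e^{w_{i,n}},
\]
where the $c_{i,n}$ are positive constants. Each $w_{i,n}$ is
$1$-Lipschitz and vanishes at $0$. Along a subsequence,
$w_{i,n}\to w_i$ locally uniformly.

The weights disappear in the limit wherever $p_n$ lies. Indeed, the
triangle inequality gives
\begin{equation}\label{eq:weight}
 \max\{\omega_n,\omega_n^{-1}\}\le M_n:=(1+|x|)\bigl(1+|p_n+x|^{-1}\bigr),
\end{equation}
and $M_n$ is bounded in $L^1_{\rm loc}$. By convexity of $s\mapsto M_n^s$
on $[0,1/3]$,
\[
 \bigl|\omega_n^{\beta_{i,n}}-1\bigr|\le M_n^{|\beta_{i,n}|}-1
 \le3|\beta_{i,n}|M_n^{1/3}\longrightarrow0
 \quad\text{in }L^3_{\rm loc}.
\]
Thus $g_{i,n}/c_{i,n}\to\e^{w_i}>0$ in $L^3_{\rm loc}$. Since the masses
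are bounded, so are the $c_{i,n}$, and we may assume that
$c_{i,n}\to c_i\ge0$. Consequently,
\[
 g_{i,n}\to g_i:=c_i\e^{w_i}\ \text{ in }L^3_{\rm loc},\qquad
 \xi_i:=\frac1{2\pi}\int_{\R^2}g_i\dd x\le\eta_i.
\]

\medskip\noindent\emph{Step 2. Identification of the limit.}
Apply \eqref{eq:holder} to $g_{j,n}-g_j$, and let first $n$ and then $L$
tend to infinity. This shows that
\[
 \nabla w_{i,n}=-\sum_ja_{ij}Tg_{j,n}\longrightarrow-\sum_ja_{ij}Tg_j
 \quad\text{locally uniformly}.
\]
Hence $w_i\in C^1$ and $\nabla w_i=-\sum_ja_{ij}Tg_j$. The normalization
gives $\max_i|\nabla w_i(0)|=1$, so $\xi\ne0$. Since
$\nabla g_i=g_i\nabla w_i$, Lemma~\ref{lem:mass} applies and yields
$\xi=\eta$. In particular, every $c_i$ is positive. The limiting equation
is $-\Delta w_i=\sum_ja_{ij}c_j\e^{w_j}$, so $(w_i+\log c_i)_{i\in I}$ is
a smooth solution of the regular system with mass vector $\eta$. By
Theorem~\ref{thm:classification}, it equals $U(\cdot-a)$ for some
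$a\in\R^2$ and some dilation $U$ of $U^\eta$.

\medskip\noindent\emph{Step 3. Uniform decay.}
Let $m=A\eta$. By Theorem~\ref{thm:asymptotics} applied to $U$, we can
choose $\alpha\in(0,1)$ with $2+3\alpha<\min_im_i$. Fix $i$ and put
$F_n=\sum_ja_{ij}g_{j,n}\ge0$. The value $w_{i,n}(x)$ differs by at most
$1$ from the mean of $w_{i,n}$ over $\partial B_1(x)$, and the mean of
$\log|\cdot-y|$ over this circle is $\log^+|x-y|$. Averaging
\eqref{eq:representation} over $\partial B_1(x)$ and over
$\partial B_1(0)$, we find
\[
 w_{i,n}(x)\le2+\frac1{2\pi}\int_{\R^2}
 \bigl(\log^+|y|-\log^+|x-y|\bigr)F_n(y)\dd y.
\]
The expression in parentheses is at most $\log(1+|x|)$ for all $y$, and
at most $C_R-\log(1+|x|)$ for $|y|\le R$. Therefore
\[
 w_{i,n}(x)\le C_R'-s_n(R)\log(1+|x|),\qquad
 s_n(R)=\frac1{2\pi}\left(\int_{B_R}F_n-\int_{\R^2\setminus B_R}F_n\right),
\]
with $C_R'$ independent of $n$. As $n\to\infty$, $s_n(R)$ tends to
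$\frac1\pi\sum_ja_{ij}\int_{B_R}g_j-m_i$. Because $\xi=\eta$, this number
tends to $m_i$ as $R\to\infty$. We can thus fix $R$ so that
$s_n(R)\ge2+3\alpha$ for all large $n$.

Discard finitely many terms, so that this inequality and
$|\beta_{i,n}|\le\alpha$ hold for all $n$. Then
$g_{i,n}\le CM_n^{|\beta_{i,n}|}(1+|x|)^{-2-3\alpha}$ by
\eqref{eq:weight}, and hence
\[
 (1+|x|)^{4+3\alpha}g_{i,n}(x)^3
 \le C(1+|x|)^{-2-3\alpha}\bigl(1+|p_n+x|^{-1}\bigr).
\]
The integral of the right-hand side is bounded independently of $p_n$,
which proves \eqref{eq:uniform}. Finally, replace $p_n$ by $p_n+a$. This
preserves \eqref{eq:uniform}, and Steps~1 and~2 now give
\eqref{eq:convergence}.
\end{proof}

\section{Radial symmetry and nondegeneracy}\label{sec:rigidity}

\subsection{The bounded kernel}

Symmetry and nondegeneracy both follow from the next statement.

\begin{proposition}\label{prop:kernel}
For $K$ and $\mathcal B$ as in Theorem~\ref{thm:signed}, there are
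$\varepsilon\in(0,1/3)$ and $\delta_0>0$ with the following property. Let
$\beta=\tau b$ with $0<\tau<\varepsilon$ and $b\in\mathcal B$, and let
$u$ be a solution with $\dist(\sigma(u),K)<\delta_0$. If
$\phi\in\mathcal N(u)$ and $\phi_1(0)=0$, then $\phi\equiv0$.
\end{proposition}

\begin{proof}
Otherwise, by compactness of $K$ and $\mathcal B$, there are solutions
$u_n$ and functions $\phi_n\in\mathcal N(u_n)$ with
\[
 \beta_n=\tau_nb_n,\quad0<\tau_n\to0,\quad b_n\to b\in\mathcal B,\quad
 \sigma_n\to\eta\in K,\quad\phi_{1,n}(0)=0,\quad\|\phi_n\|_{L^\infty}=1.
\]
These properties persist when $(u_n,\phi_n)$ is replaced by
$(u_n^\lambda,\phi_n(\lambda\,\cdot))$. We may therefore assume the
conclusions of Theorem~\ref{thm:compactness}, and we use its notation.

The smooth radial function $V=b\cdot A^{-1}U$ satisfies
$-\Delta V=\sum_ib_i\e^{U_i}$. By \eqref{eq:NC},
\[
 2\pi r|V'(r)|=\Bigl|\sum_ib_i\int_{B_r}\e^{U_i}\dd x\Bigr|
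 \ge\kappa\sum_i|b_i|\int_{B_r}\e^{U_i}\dd x>0\qquad(r>0).
\]
Using this as $r\to\infty$, at fixed $r$, and as $r\to0$ after division
by $r^2$, we obtain respectively
\begin{equation}\label{eq:V}
 b\cdot\eta\ne0,\qquad\nabla V(x)\ne0\ \text{ for }x\ne0,\qquad
 \Delta V(0)\ne0.
\end{equation}

\medskip\noindent\emph{Step 1. The position of the singular point.}
The function $V_n=b_n\cdot A^{-1}u_n(p_n+\cdot)$ satisfies
$-\Delta V_n=b_n\cdot g_n$. Since $\tau_n\ne0$, Lemma~\ref{lem:critical}
gives $\nabla V_n(-p_n)=0$. If $p_n\ne0$, then \eqref{eq:far-field} at
$x=-p_n$, together with \eqref{eq:uniform}, gives
\[
 |b_n\cdot\sigma_n|\,|p_n|^\alpha\le C.
\]
As $b_n\cdot\sigma_n\to b\cdot\eta\ne0$, the sequence $p_n$ is bounded.
By \eqref{eq:convergence}, each of its limit points $p$ satisfies
$\nabla V(-p)=0$. Hence $p_n\to0$ by \eqref{eq:V}.

\medskip\noindent\emph{Step 2. A nonzero limit in the kernel.}
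The functions $\psi_n=\phi_n(p_n+\cdot)$ solve
$-\Delta\psi_{i,n}=\sum_ja_{ij}g_{j,n}\psi_{j,n}$. By \eqref{eq:uniform},
the right-hand sides are bounded in the norm $\|\cdot\|_\alpha$. Thus
$\psi_n$ is bounded in $W^{2,3}_{\rm loc}$, and a subsequence converges
in $C^1_{\rm loc}$. Its limit $\psi$ lies in $\mathcal N(U)$ by
\eqref{eq:convergence}. Since $\psi_n$ is bounded,
Lemma~\ref{lem:potential} applies with $\mu=0$ and gives
$|\nabla\psi_n(x)|\le C|x|^{-1-\alpha}$, uniformly in $n$. Integrating
along rays, we get
\[
 1=\|\psi_n\|_{L^\infty(\R^2)}\le\|\psi_n\|_{L^\infty(B_R)}+CR^{-\alpha}
 \qquad(R>0).
\]
Fixing a large $R$ and letting $n\to\infty$ shows that $\psi\not\equiv0$.

\medskip\noindent\emph{Step 3. Exclusion of the dilation and the
translations.}
We have $\psi_{1,n}(-p_n)=0$, and
$\nabla(b_n\cdot A^{-1}\psi_n)(-p_n)=0$ by Lemma~\ref{lem:critical}.
Since $p_n\to0$, it follows that
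\[
 \psi_1(0)=0,\qquad\nabla(b\cdot A^{-1}\psi)(0)=0.
\]
By Theorem~\ref{thm:kernel},
$\psi_i=c\,(x\cdot\nabla U_i+2)+\zeta\cdot\nabla U_i$. The first
condition gives $c=0$, because $\nabla U_1(0)=0$. Then
$b\cdot A^{-1}\psi=\zeta\cdot\nabla V$, and since $V$ is radial, the
second condition becomes
\[
 0=D^2V(0)\zeta=\tfrac12\Delta V(0)\,\zeta.
\]
By \eqref{eq:V}, $\zeta=0$. Hence $\psi\equiv0$, contrary to Step~2.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
Let $\varepsilon$ and $\delta_0$ be as in Proposition~\ref{prop:kernel}.
By \eqref{eq:generators}, $\partial_\theta u$ belongs to $\mathcal N(u)$.
It vanishes at the origin, and hence everywhere. Therefore $u$ is radial,
and $\sigma(u)\in\Gamma_\beta$ by Theorem~\ref{thm:classification}. We
also have $Z\in\mathcal N(u)$ and $Z_1(0)=2+\beta_1>0$. For any
$\phi\in\mathcal N(u)$, the proposition shows that
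$\phi-\frac{\phi_1(0)}{2+\beta_1}Z\equiv0$. Thus
$\mathcal N(u)=\Span\{Z\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonnegative}]
The simplex $\mathcal B=\{b\in[0,1]^N:\sum_ib_i=1\}$ satisfies
\eqref{eq:NC} with $\kappa=1$. Let $\varepsilon'$ and $\delta_0$ be the
constants of Theorem~\ref{thm:signed} for $K$ and this simplex, and put
$\varepsilon=\varepsilon'/N$. If
$\beta\in[0,\varepsilon)^N\setminus\{0\}$, then $\tau=\sum_i\beta_i$ lies
in $(0,\varepsilon')$ and $\beta/\tau\in\mathcal B$, so
\eqref{eq:conclusion} holds.
\end{proof}

\end{document}
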